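\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sn}{Sn}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rk}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Cl}{\mathfrak{Cl}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\bG}{\overline{G}}
\newcommand{\an}{\mathrm{an}}
\newcommand{\qf}[1]{\langle #1\rangle}

\title[Gradings on exceptional Lie superalgebras]{Group gradings on exceptional Lie superalgebras over fields and rings}
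\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{17B70, 17B25, 11E88}
\keywords{Exceptional Lie superalgebra, grading, twisted form, spinor norm}

\begin{document}

\begin{abstract}
We classify up to isomorphism the abelian group gradings on all forms of the Lie superalgebras $G(3)$, $F(4)$, $D(2,1;\alpha)$ and $A(1,1)$ over any field of characteristic different from $2$. The field may be replaced by a graded-field, so the result covers all graded-simple superalgebras of these types. Over any commutative ring containing $\frac12$, we classify the gradings in terms of graded composition algebras and quadratic modules, with an explicit existence criterion when the ring is connected. As an application, we show that the Hasse principle fails for $\ZZ_4$-gradings on $D(2,1;\alpha)$ and $A(1,1)$ over $\QQ$.
\end{abstract}
\maketitle

\section{Introduction}

Gradings on simple Lie algebras have been studied systematically since the paper of Patera and Zassenhaus \cite{PZ}; the monograph \cite{EK13} gives an account. Most classifications were first obtained over algebraically closed fields. Some were later extended to the real numbers \cite{BKR,EK18} and, in the case of Cayley algebras, to arbitrary fields \cite{E98,EK18}.

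Our subject is the exceptional Lie superalgebras $G(3)$, $F(4)$ and $D(\alpha)=D(2,1;\alpha)$ of Kac's list \cite{Kac}, together with $A(1,1)=\mathfrak{psl}(2|2)$. The forms of the first three over fields of characteristic not $2,3$ were determined by Elduque \cite{E04}. Over an algebraically closed field of characteristic $0$, their fine gradings were found by Draper, Elduque and Mart\'in Gonz\'alez \cite{DEM}. Over the same fields, Argenti, Kochetov and Yasumura \cite{AKY} used this list and the method of \cite{EK23} to classify all group gradings on the four superalgebras up to isomorphism. The other classical simple Lie superalgebras are treated by Hornhardt and Kochetov \cite{HK}.

Our goal is to remove the hypotheses on the ground field from the classification in \cite{AKY}. We assume only that $2$ is invertible, and we allow all twisted forms. There are two groups of results.

First, over an arbitrary graded commutative ring, a graded form of $G(3)$ amounts to a graded symplectic plane and a graded Cayley algebra. In the other three cases, the complete invariants are a graded \emph{even datum} and a graded square class, taken modulo spinor norms. An even datum occurs if and only if an associated quadratic module has a graded spin structure. Over a connected ring, this gives explicit conditions on ranks and determinants.

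Second, over an arbitrary graded-field, we list the even data that occur and compute the spinor norms. This yields two families for $G(3)$, five for $F(4)$, three for $D(\alpha)$ and four for $A(1,1)$, with necessary and sufficient conditions for isomorphism. The parameters are group elements, quadratic forms, \'etale algebras and square classes. Graded-fields are exactly what is needed to include simple superalgebras that are not central and graded-simple ones that are not simple. In the setting of \cite{AKY} we recover the classification given there, with two corrections (Remarks \ref{rm:F} and \ref{rm:D}).

We do not pass through fine gradings. The models are coordinate-free versions of the usual ones (compare \cite{E04,DEM}), and the automorphism groups were known in characteristic $0$ \cite{S,GP}. Several steps are graded analogues of classical results: Pfister's theorem on forms of dimension $10$ \cite{Pf}, the description of quaternion algebras with trivial corestriction \cite[\S43]{KMRT}, and Dieudonn\'e's theorem on improper similitudes \cite[\S13]{KMRT}. We prove the versions that we need. The use of commuting elements of a Clifford algebra to grade a spin module comes from \cite{EK15}.

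Section \ref{s:prelim} fixes notation and collects facts on graded quadratic forms. Section \ref{s:rings} contains the results over rings (Theorems \ref{th:equiv}, \ref{th:ring} and \ref{th:connected}). The remaining sections treat one superalgebra each: $G(3)$ in Theorem \ref{th:G}, $F(4)$ in Theorem \ref{th:F}, $D(\alpha)$ in Theorem \ref{th:D}, and $A(1,1)$ in Theorem \ref{th:A}. The failure of the Hasse principle is Corollary \ref{c:Hasse}.

\section{Preliminaries}\label{s:prelim}

Throughout, $G$ is an abelian group with identity $e$. For gradings on simple Lie superalgebras, commutativity is no restriction (see \cite[\S2]{AKY}). We write $G_{[2]}$ for the $2$-torsion subgroup and $G^{[2]}$ for the subgroup of squares. The even and odd parts of a graded superalgebra $\cL=\cL_0\oplus\cL_1$ are required to be graded.

\subsection{Graded modules and descent}
Let $R$ be a $G$-graded commutative ring containing $\frac12$; the grading may be trivial. Modules are finitely generated and projective over $R$. Linear and multilinear maps of graded modules preserve degrees, unless they are only said to be homogeneous. A \emph{line} is a graded module of rank $1$. The classes of lines form a group $\Pic_G(R)$.

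A \emph{quadratic module} is a graded module with a nonsingular symmetric form $(\cdot|\cdot)$. We put $n(x)=(x|x)$, and $H(A)=A\oplus A^*$ is the hyperbolic module. The classes of quadratic modules of rank $1$ form a group $\Delta(R)$ of exponent $2$. For $a,a_i\in\Delta(R)$, we write $aW=a\otimes W$ and $\qf{a_1,\dots,a_r}=a_1\perp\dots\perp a_r$. Units of $R_e$ define elements of $\Delta(R)$, and so does $\det W=\Lambda^{\rk W}W$. An \emph{orientation} of $W$ is an isometry $\det W\cong\qf1$.

A \emph{form} of an algebraic structure is a structure that becomes isomorphic to it over a faithfully flat extension, gradings being ignored.

\begin{lemma}\label{l:descent}
Consider two classes of algebraic structures, each consisting of all forms of certain split objects. Let $\Phi$ be a construction from the first class to the second that is functorial for isomorphisms and commutes with base change. Then $\Phi$ takes graded objects to graded objects. Suppose that, over every ring, $\Phi$ maps the split objects onto the split objects and is bijective on isomorphisms between them. Then $\Phi$ is an equivalence on graded objects over $R$.
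\end{lemma}
\begin{proof}
Let $\iota,\gamma:R\to R[G]$ be the inclusion and the map $r\mapsto r\deg(r)$ on homogeneous elements. A grading on a structure $A$ is the same as an isomorphism $A\otimes_\gamma R[G]\to A\otimes_\iota R[G]$ that satisfies the cocycle condition over $R[G\times G]$. Hence $\Phi$ transports gradings. Under the last hypothesis, $\Phi$ is an equivalence on ungraded objects over every ring, by faithfully flat descent. It is therefore bijective on such isomorphisms and on the maps compatible with them.
\end{proof}

An example of such a construction is the norm functor $N=N_{E/R}$ of a finite \'etale algebra $E$ \cite{Fer}. For $E=R^3$, it sends $A_1\times A_2\times A_3$ to $A_1\otimes A_2\otimes A_3$. It induces homomorphisms $\Pic_G(E)\to\Pic_G(R)$ and $\Delta(E)\to\Delta(R)$, which act as cubing on classes coming from $R$ when $E$ is cubic.

\subsection{Spinor modules}
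Let $W$ be a quadratic module of even rank. A \emph{spinor module} is a direct sum $S=S^+\oplus S^-$ of graded modules with an isomorphism $\Cl(W)\cong\End(S)$ under which $W$ interchanges $S^+$ and $S^-$. By Morita theory, $S$ is unique as a $\Cl(W)$-module up to tensoring with a line. It carries an essentially unique nonsingular bilinear form $\beta$, with values in a line, for which $W$ is self-adjoint. The class of this line modulo squares depends only on $W$ and is denoted by $d(W)$. We call $W$ \emph{spin} if it has a spinor module and $d(W)$ is trivial.

\begin{lemma}\label{l:hyp}
$W\perp H(A)$ has a spinor module if and only if $W$ has one. In that case, $d(W\perp H(A))=d(W)\det A$.
\end{lemma}
\begin{proof}
The module $\Lambda A$ is a spinor module for $H(A)$, with a form $\beta'$ taking values in $\det A$ (see \cite[Ch.~IV]{Kn}). Let $\delta'$ be its parity operator. Then $w+w'\mapsto w\otimes\delta'+1\otimes w'$ identifies $\Cl(W\perp H(A))$ with $\Cl(W)\otimes\End(\Lambda A)$. So spinor modules correspond under $S\mapsto S\otimes\Lambda A$. The adjoint of $\delta'$ is $\pm\delta'$. According to the sign, the required form is $\beta\otimes\beta'$ or $\beta(\delta\cdot,\cdot)\otimes\beta'$, where $\delta$ is the parity operator of $S$.
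\end{proof}

Now let $A$ be an oriented quadratic module of rank $3$ or $7$. Multiplication by the volume element embeds $A$ in $\Cl_0(A)$. We identify $A$ with its image, which generates $\Cl_0(A)$. Then $x^2=-n(x)$ and $\tilde x=-x$ for $x\in A$, where the tilde is the canonical involution. For $f\in\mathrm{SO}(A)$, the elements $y\in\Cl_0(A)$ with $yx=f(x)y$ for all $x\in A$ form a line, with quadratic form $y\mapsto\tilde yy$. Its class in $\Delta(R)$ is the \emph{spinor norm} of $f$. These classes form a subgroup $\Sn(A)$.

\subsection{Graded-fields}
A \emph{graded-field} is a nonzero graded commutative ring $\KK$ whose nonzero homogeneous elements are invertible. We always assume $\frac12\in\KK$, and put
\[
k=\KK_e,\qquad \bG=G/\mathrm{Supp}(\KK),\qquad \Delta=\Delta(\KK).
\]
Graded $\KK$-modules have homogeneous bases. Thus a line $\ell$ is determined by its degree $\partial\ell\in\bG$, and we use elements of $\bG$ to denote lines. There is an exact sequence
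\[
1\to k^\times/k^{\times2}\to\Delta\xrightarrow{\ \partial\ }\bG_{[2]}\to1 .
\]
For a field with the trivial grading, $\bG=G$ and $\Delta=k^\times/k^{\times2}\times G_{[2]}$.

Fix a ring homomorphism $c\mapsto\bar c$ from $\KK$ to an algebraically closed field $\Omega$, and write $\bar A=A\otimes_\KK\Omega$. This \emph{specialization} preserves ranks and commutes with kernels and images of homogeneous maps, because graded submodules are direct summands. In particular, nonzero homogeneous elements stay nonzero. We will use these facts to check statements over $\Omega$.

\begin{lemma}\label{l:spec}
A graded superalgebra $\cL$ over $\KK$ is a form of $\bar\cL$.
\end{lemma}
\begin{proof}
The map $c\mapsto\bar c\deg(c)$ makes $\Omega[G]$ a graded, hence free, $\KK$-module. The map $x\otimes1\mapsto\bar x\otimes\deg(x)$ is an isomorphism $\cL\otimes_\KK\Omega[G]\to\bar\cL\otimes_\Omega\Omega[G]$.
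\end{proof}

\begin{remark}
Let $\cL$ be a graded-simple Lie superalgebra over a field $\mathbb F$. Its even centroid $\KK$ is a graded-field \cite[\S4]{ABFP}. Say that $\cL$ is of type $G(3)$, $F(4)$, $D(\alpha)$ or $A(1,1)$ if $\bar\cL$ is that superalgebra. This includes the multiloop superalgebras of these types. It also includes every grading on a simple $\mathbb F$-superalgebra that is a form of one of them over its centroid. By Lemma \ref{l:spec}, our theorems classify all such $\cL$ over $\KK$. An $\mathbb F$-isomorphism is semilinear over the centroids. So the classification over $\mathbb F$ is obtained by also transporting the parameters along graded $\mathbb F$-isomorphisms of graded-fields.
\end{remark}

\subsection{Quadratic forms over graded-fields}
A quadratic module $W$ over $\KK$ is \emph{isotropic} if it has a nonzero homogeneous isotropic vector. For $\gamma\in\bG$, let $W_\gamma$ be the span of the homogeneous vectors with degree in $\gamma$. If $\gamma^2\ne e$, then $W_\gamma\oplus W_{\gamma^{-1}}=H(W_\gamma)$. If $\gamma^2=e$, fix $a_\gamma\in\Delta$ over $\gamma$; then $W_\gamma=a_\gamma\otimes_kq_\gamma$ for an ordinary quadratic form $q_\gamma$ over $k$. Hence $W$ is classified by the ranks of the $W_\gamma$ and the forms $q_\gamma$ (compare \cite{RTW}). The group $\mathrm O(W)$ is a product of the groups $\mathrm O(q_\gamma)$ and of general linear groups over $k$. In particular, Witt cancellation holds, and
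\[
W\cong W_\an\perp H(g_1,\dots,g_r),\qquad H(g_1,\dots,g_r):=H(g_1)\perp\dots\perp H(g_r).
\]
Here $W_\an$ is anisotropic, diagonal and unique up to isometry. The $g_i\in\bG$ are unique up to order and inversions.

\begin{lemma}\label{l:sn}
Let $A$ be oriented of rank $3$ or $7$. Then $\Sn(A)$ is generated by the $a\in\Delta$ with $\qf a\subseteq A$, together with $k^\times$ if $A$ is isotropic.
\end{lemma}
\begin{proof}
The group $\mathrm{SO}(A)$ is generated by negatives of reflections in homogeneous vectors $x$, transvections in the general linear factors, and maps $\mathrm{diag}(c,c^{-1})$ on hyperbolic planes. The first are conjugations by $x$ and have spinor norm $\KK x$. Transvections are squares, so they contribute nothing. The last maps have spinor norm $c\in k^\times$.
\end{proof}

For example, over $\mathbb R$ an anisotropic module is a multiset in $\{\pm1\}\times G_{[2]}$ containing no pair $a,-a$. Its group $\Sn$ is generated by its entries.

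A \emph{Pfister form} is a product $\pi=\qf{1,a_1}\otimes\dots\otimes\qf{1,a_m}$ with $a_i\in\Delta$. We write $\pi=\qf1\perp\pi'$. For $m\le3$, Cayley--Dickson doubling by the lines $a_i$ gives a graded composition algebra with norm $\pi$.

\begin{lemma}\label{l:comp}
Let $\cC$ be a graded quaternion or Cayley algebra over $\KK$, with norm $\pi$.
\begin{enumerate}
\item Suppose $\pi$ is isotropic. In the quaternion case, $\cC\cong\End(\KK\oplus\ell)$ for a line $\ell$. In the Cayley case, $\cC$ is the Zorn algebra $\KK^2\oplus A\oplus A^*$ of a graded module $A$ of rank $3$ with $\Lambda^3A\cong\KK$.
\item Suppose $\pi$ is anisotropic. Then $\pi$ is a Pfister form and determines $\cC$. If $\qf a\subseteq\pi$, then $a\pi\cong\pi$. If $\rho\subseteq\pi$ is a Pfister form of rank $2$ or $4$, then $\pi$ is the product of $\rho$ and a Pfister form.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Let $x\neq0$ be homogeneous and isotropic. Choose a homogeneous $y$ such that $xy$ has trace $1$. Then $\epsilon=xy$ is an idempotent of degree $e$ and norm $0$. In the quaternion case, $\cC=\End(\cC\epsilon)$. In the Cayley case, the Peirce decomposition is graded, and its multiplication is that of the Zorn algebra, as one checks over $\Omega$.

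(2) A proper graded subalgebra can be doubled by any line orthogonal to it, so $\pi$ is a Pfister form. If two algebras have isometric norms, isomorphic subalgebras have isometric complements by cancellation. They can therefore be doubled in the same way, and the algebras are isomorphic. Multiplication by a line $\qf a\subseteq\cC$ gives $a\pi\cong\pi$. Finally, $\rho'\subseteq\pi'$ by cancellation. So $\cC$ has a subalgebra with norm $\rho$, and we start the doubling there.
\end{proof}

In case (1) we call $\cC$ \emph{split}. Note that $\pi$ is isotropic if and only if $\pi'$ is.

\section{Gradings over commutative rings}\label{s:rings}

\subsection{Models}
Let $(V,\psi)$ be a symplectic module of rank $2$ and let $\cC$ be a Cayley algebra over $R$. The associated superalgebra of type $G(3)$ has $\cL_0=\mathfrak{sl}(V)\oplus\Der(\cC)$, $\cL_1=V\otimes\cC^0$ and
\begin{equation}\label{eq:G}
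[u\otimes x,v\otimes y]=(x|y)\bigl(u\psi(v,\cdot)+v\psi(u,\cdot)\bigr)-\tfrac14\psi(u,v)D_{x,y}.
\end{equation}
Here $D_{x,y}$ is the standard inner derivation. On the module $\cC^0$ of elements of trace zero, $D_{x,y}(z)=4(x|z)y-4(y|z)x-(x,y,z)$, where the last term is the associator.

\begin{definition}
An \emph{even datum} $X$ is one of the following. In each case, we attach to it an Azumaya algebra $B$ with symplectic involution, a Lie subalgebra $\fs\subset B$ of skew elements, a line $\Sigma$ and a map $\Sigma\otimes\fs\to\fs$.
\begin{itemize}
\item \emph{Type $F$}: a pair $(P,U)$ of oriented quadratic modules of ranks $3$ and $7$. Here $B=\Cl_0(P)\otimes\Cl_0(U)$, $\fs=P\oplus[U,U]$ and $\Sigma=R$. The map is $-3$ on $P$ and the identity on $[U,U]\cong\mathfrak{so}(U)$.
\item \emph{Type $D$}: a triple $(E,\Sigma,Q)$, where $E$ is a cubic \'etale algebra, $\Sigma\subset E$ is a direct summand of rank $1$ and trace zero, and $Q$ is a quaternion algebra over $E$. Here $B=N(Q)$, and $\fs$ is the quadratic $E$-module $P$ of pure quaternions. It is embedded in $B$ by the map given locally by
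\[
(p_1,p_2,p_3)\mapsto p_1\otimes1\otimes1+1\otimes p_2\otimes1+1\otimes1\otimes p_3 .
\]
The map $\Sigma\otimes\fs\to\fs$ is multiplication in $Q$.
\end{itemize}
An \emph{odd datum} for $X$ is a $B$-module $M$ with $B\cong\End(M)$, together with a nonsingular form $\omega:M\times M\to\Sigma$ whose adjoint involution is that of $B$.
\end{definition}

The trace form of $M$ is nonsingular on $\fs$. Define $\mu(x,y)\in\Sigma\otimes\fs$ by
\[
\tr_M(\mu(x,y)z)=\omega(zx,y)\qquad(x,y\in M,\ z\in\fs),
\]
and let $[x,y]$ be its image in $\fs$. This defines $\cL(X,M,\omega)=\fs\oplus M$.

Over a faithfully flat extension, all data become split. In type $D$, we then have $E=R^3$ and $\Sigma=R\sigma$, where $\sigma=(\sigma_1,\sigma_2,\sigma_3)$ is unimodular with sum zero. The result is the usual model $D(\sigma)=\mathfrak{sl}_2^3\oplus(V_1\otimes V_2\otimes V_3)$, and $D(\alpha)=D(1,\alpha,-1-\alpha)$. In type $F$, we get the usual model of $F(4)$; the constant $-3$ is the one that makes the odd roots isotropic. The Jacobi identity holds over all rings, since it holds over $\mathbb C$ and the structure constants lie in $\ZZ[\frac12][\sigma]$. We allow characteristic $3$, although $G(3)$ and $F(4)$ are then not simple.

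\begin{theorem}\label{th:equiv}
Over any graded ring $R$ containing $\frac12$, the above constructions are equivalences
\begin{enumerate}
\item from graded pairs $(V,\cC)$ to graded forms of $G(3)$;
\item from graded triples $(X,M,\omega)$ of type $F$, respectively $D$, to graded forms of $F(4)$, respectively of the superalgebras $D(\sigma)$.
\end{enumerate}
\end{theorem}
\begin{proof}
By Lemma \ref{l:descent}, we must show that an isomorphism $\varphi$ of split superalgebras over a ring comes from a unique isomorphism of data. Let $T$ be its restriction to the odd part. The even part acts faithfully, so $\varphi$ acts on it as conjugation by $T$.

The even part is a direct sum of ideals $\mathfrak a_i$ of types $A_1$, $B_3$ or $G_2$. They are perfect, and indecomposable over every residue field. For another such decomposition $\bigoplus\mathfrak b_j$, perfectness gives $\mathfrak a_i=\bigoplus_j(\mathfrak a_i\cap\mathfrak b_j)$. Locally only one summand is nonzero. Hence $\varphi$ locally permutes these ideals, and it fixes them when their ranks are distinct.

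In case (1), $T$ normalizes $\End(V)\otimes1$. After a faithfully flat extension, $T=f\otimes g$ with $f\in\mathrm{SL}(V)$. By \eqref{eq:G}, $g$ is an isometry of $\cC^0$ that preserves the associator. Multiplying $f$ and $g$ by $\det g$, we may assume $\det g=1$. The pair $(f,g)$ is then unique, so it descends. The $3$-form $(xy|z)$ is a unit multiple of the Hodge dual of the $4$-form $((x,y,z)|w)$. So $g$ preserves it and extends uniquely to an automorphism of $\cC$.

In type $F$, conjugation by $T$ preserves $P$ and $[U,U]$. So it preserves the algebra $\Cl_0(U)$ generated by $[U,U]$. It also preserves $U$, which is the orthogonal complement of $R+[U,U]+[U,U]^2$ in $\Cl_0(U)$ for the trace form. The induced maps on $P$ and $U$ are isometries. They have determinant $1$, because the product in $B$ of an orthogonal basis is a scalar. Thus $\varphi|_\fs$ comes from a unique automorphism of $(P,U)$. In type $D$, it comes from a unique isomorphism of the pairs $(E,Q)$, since $\mathfrak{sl}_2$ and $M_2$ have the same automorphisms.

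In both types, $T$ is compatible with the resulting isomorphism of algebras with involution, because $\fs$ generates $B$. Hence $\omega'(Tx,Ty)=c(\omega(x,y))$ for an isomorphism $c:\Sigma\to\Sigma'$. The values of $\mu$ span $\Sigma\otimes\fs$. So preservation of the bracket means that $c=1$ in type $F$, and that $c$ is the restriction of $E\to E'$ in type $D$.
\end{proof}

\subsection{Graded forms with a given even datum}
Let $X$ be a graded even datum and $(M,\omega)$ a graded odd datum. For $a\in\Delta(R)$, the \emph{twist} $a\otimes M$ is again an odd datum. Every odd datum $(M',\omega')$ is a twist by a unique $a$, namely $a=\Hom_B(M,M')$ with the form given by $\omega'(Tx,Ty)=n(T)\omega(x,y)$.

Transport by an automorphism $\varphi$ of $X$ commutes with twisting. It is therefore the twist by an element $\sn(\varphi)$, and $\sn$ is a homomorphism. We denote its image by $\Sn(X)$. Suppose a homogeneous invertible operator $T$ induces $\varphi$ on $B$. Then
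\begin{equation}\label{eq:sn}
\sn(\varphi)=RT,\quad\text{where}\quad\omega(Tx,Ty)=n(T)\,\varphi(\omega(x,y)).
\end{equation}
In type $F$, the definitions give $\Sn(X)=\Sn(P)\Sn(U)$. Finally, put
\[
W(X)=U\perp(-P)\ \text{ in type }F,\qquad W(X)=(Q,\tr_{E/R}\circ\,n)\perp H(\Sigma)\ \text{ in type }D.
\]

\begin{theorem}\label{th:ring}
A graded even datum $X$ comes from a graded superalgebra if and only if $W(X)$ is spin. In that case, $\Delta(R)/\Sn(X)$ acts simply transitively, by twisting, on the isomorphism classes of graded forms with even datum isomorphic to $X$.
\end{theorem}
\begin{proof}
The second statement follows from Theorem \ref{th:equiv} and the preceding discussion.

For the first, let $A=R$ in type $F$ and $A=E$ in type $D$, with the trace form. For $c\in A$, let $c^\pm\in\End(\Lambda A)$ be exterior multiplication by $c$ plus or minus contraction with $c$. Let $W'=W(X)$ in type $F$ and $W'=Q$ in type $D$. Define $W'\to B\otimes\End(\Lambda A)$ by
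\[
u+p\mapsto u\otimes1^-+p\otimes1^+,\qquad\text{respectively}\qquad
(t_i+p_i)_{i=1}^3\mapsto\sum_i(t_i\otimes\epsilon_i^++p_i\otimes\epsilon_i^-).
\]
The second formula is written for $E=R^3$, with primitive idempotents $\epsilon_i$, scalars $t_i$ and pure quaternions $p_i$. It is invariant under automorphisms, so it descends.

In both cases, the image of $w$ has square $n(w)$. We obtain a homomorphism $\Cl(W')\to B\otimes\End(\Lambda A)$ of Azumaya algebras of equal rank, hence an isomorphism. The involution fixing $W'$ is the tensor product of that of $B$ with the adjoint involution of an $R$-valued form on $\Lambda A$. This form is the determinant on $\Lambda R=R^2$ in type $F$, and it is induced by the trace form in type $D$.

Thus $W'$ has a spinor module if and only if $B\cong\End(M)$ for a graded $M$, and the spinor module is then $M\otimes\Lambda A$. The forms on $M$ and on $M\otimes\Lambda A$ take values in the same line. Tensoring $M$ with a line changes that line by a square. So it can be made isomorphic to $\Sigma$ exactly when $d(W')=\Sigma$ modulo squares. Now apply Lemma \ref{l:hyp}.
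\end{proof}

\subsection{Connected rings}
Let $R$ be connected and trivially graded. By Theorem \ref{th:equiv}, a grading on a form $\cL=\cL(X,M,\omega)$ restricts to a grading on $X$. Conversely, fix a grading on $X$, and write $W=W(X)=\bigoplus_gW_g$. Let $T$ be the subgroup generated by the $t\in G_{[2]}$ with $W_t\ne0$. For a character $\chi:T\to\{\pm1\}$, put
\[
W_\chi=\bigoplus_{\chi(t)=-1}W_t,\qquad\text{and let}\qquad\gamma=\prod g^{\rk W_g},
\]
where $g$ runs over representatives of the pairs $\{g,g^{-1}\}$ with $g^2\ne e$.

\begin{theorem}\label{th:connected}
The grading on $X$ extends to $\cL$ if and only if both of the following hold.
\begin{enumerate}
\item Each $W_\chi$ has even rank $2r_\chi$, and $\det W_\chi\cong\qf{(-1)^{r_\chi}}$ as an ungraded quadratic module.
\item There is $\tau\in T$ with $\chi(\tau)=(-1)^{r_\chi}$ for all $\chi$, and $\tau\gamma\in G^{[2]}$.
\end{enumerate}
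All extensions are obtained from one of them by shifting $\cL_1$ by the elements $t\in G_{[2]}$. The shift by $t$ gives an isomorphic grading if and only if $\qf1$, placed in degree $t$, belongs to $\Sn(X)$.
\end{theorem}
\begin{proof}
If $X$ has a graded odd datum $M'$, then $M\cong a\otimes M'$ for an ungraded $a$. Placing $a$ in degree $e$ gives a grading on $M$. So the grading extends if and only if $W$ is spin.

Write $W=W'\perp H(A)$, where $W'=\bigoplus_{t\in T}W_t$ and $\det A$ has degree $\gamma$. As an ungraded module, $W$ is spin, by Theorem \ref{th:ring} for the trivial group. In particular, $W'$ has an ungraded spinor module.

Suppose $W'$ has a graded spinor module $S$. Since $\End(S)$ is supported in $T$ and $R$ is connected, we may shift $S$ so that it is supported in $T$. Then each $\chi$ acts on $S$ by an even involution $z_\chi$. Conjugation by $z_\chi$ is $-1$ on $W_\chi$ and $1$ on its complement in $W'$. It fixes the parity operator, so $W_\chi$ has even rank $2r_\chi$. The elements inducing this isometry are the generators of the line $\Lambda^{2r_\chi}W_\chi\subset\Cl(W')$, on which squaring is the form $(-1)^{r_\chi}\det W_\chi$. This gives (1). The lines for $\chi$ and $\chi'$ commute up to the sign
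\[
(-1)^{\rk(W_\chi\cap W_{\chi'})}=(-1)^{r_\chi+r_{\chi'}-r_{\chi\chi'}} .
\]
As the $z_\chi$ commute, the map $\chi\mapsto(-1)^{r_\chi}$ is multiplicative. So $\tau$ exists.

Conversely, suppose that (1) holds and $\tau$ exists. Choose involutions $z_\chi$ in these lines for $\chi$ in a basis of the character group. They commute, and they define a $T$-grading on the ungraded spinor module that is compatible with the grading on $W'$.

In either direction, the adjoint of $z_\chi$ is $\chi(\tau)z_\chi$, so $\beta$ takes values in a line of degree $\tau$. We have $\Pic_G(R)=\Pic(R)\times G$, and the ungraded part of $d(W)$ is trivial. Hence $d(W)=\tau\gamma$ modulo squares, by Lemma \ref{l:hyp}. This proves the criterion.

For two extensions $M$ and $M'$, the line $\Hom_B(M,M')=R\cdot\mathrm{id}$ lies in a single degree $t$, and $n(\mathrm{id})=1$. The last statements now follow from Theorem \ref{th:ring}.
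\end{proof}

\section{Gradings on $G(3)$}

From now on, we work over a graded-field $\KK$, unless stated otherwise.

\begin{definition}
Let $g\in\bG$ and $V=g\oplus g^{-1}$, with its natural symplectic form. For $h_1,h_2,h_3\in\bG$ with product $e$, let $\Gamma^{(\mathrm C)}_{G(3)}(g,h_1,h_2,h_3)$ be the graded superalgebra attached to $V$ and the Zorn algebra of $h_1\oplus h_2\oplus h_3$. For an anisotropic Pfister form $\pi$ of rank $8$, let $\Gamma^{(\mathrm P)}_{G(3)}(g,\pi)$ be the one attached to $V$ and the Cayley algebra with norm $\pi$.
\end{definition}

\begin{theorem}\label{th:G}
Every graded form of $G(3)$ over $\KK$ belongs to exactly one of these two families. The complete invariants are $g$ up to inversion and, respectively, the multiset $\{h_1,h_2,h_3\}$ up to simultaneous inversion or the isometry class of $\pi$.
\end{theorem}
\begin{proof}
Apply Theorem \ref{th:equiv} and Lemma \ref{l:comp}. A graded symplectic plane has a homogeneous symplectic basis, which gives $g^{\pm1}$. The Zorn algebra of $A$ does not depend on the trivialization of $\Lambda^3A$, since one can rescale a line of $A$. It is isomorphic to that of $A^*$. Conversely, its norm $H(e,h_1,h_2,h_3)$ determines the $h_i$ up to order and separate inversions. Modulo simultaneous inversion, we may assume that at most one $h_i$ is inverted. As the product stays equal to $e$, that $h_i$ is its own inverse.
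\end{proof}

\section{Gradings on $F(4)$}

\subsection{The even data}
We begin with the graded analogue of Pfister's theorem. The reduction of spinors in the proof is classical \cite{Ig}.

\begin{lemma}\label{l:ten}
A quadratic module $W$ of rank $10$ is spin if and only if either $W\cong H(g_1,\dots,g_5)$ with $g_1\cdots g_5\in\bG^{[2]}$, or $W\cong\lambda\pi\perp H(g)$ with $g\in\bG^{[2]}$, $\lambda\in\Delta$ and $\pi$ an anisotropic Pfister form of rank $8$.
\end{lemma}
\begin{proof}
Let $\cC$ have norm $\pi$, and let $t$ be a homogeneous generator of $\lambda$. Let $t\otimes c$ act on $\cC\oplus\lambda\cC$ by $x\mapsto t\otimes cx$ and $t\otimes y\mapsto n(t)\tilde cy$, where $\tilde c$ is the conjugate of $c$. This is a spinor module for $\lambda\pi$, with the $\KK$-valued form $\pi\perp\lambda\pi$. By Lemma \ref{l:hyp}, it remains to prove that if $W$ has a spinor module, then $W_\an$ is $0$ or some $\lambda\pi$.

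Consider a module of rank $2m$, with $m=3$ or $5$, that has a spinor module $S$. Let $0\ne x\in S^+$ be homogeneous. We can write $\bar S=\Lambda A$ with $\dim A=m$ so that $\bar x=1+x_2+x_4$, where $x_j\in\Lambda^jA$. The element $\exp(-x_2)$ of the spin group takes $\bar x$ to $1+y$ with $y\in\Lambda^4A$. This spinor is annihilated by all of $A^*$ if $m=3$, and by a nonzero element of $A^*$ if $m=5$. The annihilator of $x$ is graded and totally isotropic. So the module is hyperbolic if $m=3$ and isotropic if $m=5$. By Lemma \ref{l:hyp}, $W_\an$ has rank $0$ or $8$.

In the latter case, let $S$ be a spinor module for $W_\an$. In rank $8$, the form $\beta$ is symmetric and $S^+\perp S^-$. Also $\beta(wx,wx)=n(w)\beta(x,x)$. Choose homogeneous nonisotropic $w_0\in W_\an$ and $x_0\in S^+$. Then $w\mapsto wx_0$ and $x\mapsto w_0x$ are homogeneous similitudes onto $S^-$. Define a product on $S^-$ by $(wx_0)\cdot(w_0x)=wx$. After shifting degrees and scaling $\beta$, this makes $S^-$ a graded Cayley algebra with identity $w_0x_0$. Hence $W_\an$ is similar to a Pfister form.
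\end{proof}

\begin{table}[ht]
\small
\begin{tabular}{|c|c|c|c|}
\hline
Family & $P$ & $U$ & In $\bG^{[2]}$\\ \hline
1 & $\qf{-1}\perp H(g_1)$ & $\qf{-1}\perp H(g_2,g_3,g_4)$ & $g_1g_2g_3g_4$\\ \hline
2 & $\qf{-1}\perp H(g_1)$ & $\pi'$ & $g_1$\\ \hline
3 & $\rho'$ & $\rho'\perp H(g_1,g_2)$ & $g_1g_2$\\ \hline
4 & $\rho'$ & $\qf{-1}\perp(-c\rho)\perp H(g_1)$ & $g_1$\\ \hline
5 & $\qf{a,b,ab}$ & $\qf a\perp\bigl(-b\qf{1,a}\otimes\qf{c,d,cd}\bigr)$ & $\partial a$\\ \hline
\end{tabular}
\vspace{5pt}
\caption{Even data for $F(4)$. Here $a,b,c,d\in\Delta$, and $\rho,\pi$ are anisotropic Pfister forms of ranks $4,8$. In family 4, $\rho\perp c\rho$ is anisotropic. In family 5, $P$ and $U$ are anisotropic.}\label{t:F}
\end{table}

\begin{proposition}\label{p:F}
The even data of graded forms of $F(4)$ are exactly those in Table \ref{t:F}, where the element in the last column must be a square. The families are disjoint.
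\end{proposition}
\begin{proof}
Orientations can be ignored, since $-\mathrm{id}$ reverses them. In the five families, $W=U\perp(-P)$ is, respectively,
\begin{gather*}
H(e,g_1,\dots,g_4),\qquad\pi\perp H(g_1),\qquad H(\rho')\perp H(g_1,g_2),\\
-(\rho\perp c\rho)\perp H(g_1),\qquad -b\qf{1,a}\otimes\qf{1,c,d,cd}\perp H(\partial a).
\end{gather*}
Each has a spinor module, and $d(W)$ is the element in the last column. The Witt indices of $P$ and $U$ distinguish the families. By Theorem \ref{th:ring}, it remains to show that $(P,U)$ has one of these shapes whenever $W$ is spin. We use Lemmas \ref{l:ten} and \ref{l:comp}.

If $P$ is isotropic, then $P\cong\qf{-1}\perp H(g_1)$. So $U\perp\qf1$ is either hyperbolic or an anisotropic $\lambda\pi$. In the latter case, it contains $\qf1$ and hence equals $\pi$. We get families 1 and 2.

Now let $P=\rho'=\qf{a,b,ab}$ be anisotropic. If $W$ is hyperbolic, then $U_\an\cong P$, which is family 3. Otherwise $W_\an=\lambda\pi$. If $U$ is isotropic, then $U_\an\perp(-P)\cong\lambda\pi$. The form $-ab\lambda\pi$ contains $\qf{1,a,b}$, so it is the norm of a Cayley algebra having a subalgebra with norm $\rho$. Thus it equals $\rho\perp c\rho$ for some $c$. Since $ab\rho\cong\rho$, we get $-\lambda\pi\cong\rho\perp c\rho$, and cancellation gives family 4.

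Finally, let $U$ be anisotropic too. As $W$ is isotropic, $P$ and $U$ contain isometric lines, and we may choose the diagonalization of $P$ so that $U=\qf a\perp U'$. Then $U'\perp(-b\qf{1,a})\cong\lambda\pi$. So $-b\lambda\pi$ contains $\qf{1,a}$ and equals $\qf{1,a}\otimes\qf{1,c,d,cd}$ for some $c,d$. This is family 5.
\end{proof}

\subsection{The classification}
In families 1--4, let $g_1,\dots,g_r$ be the elements shown in Table \ref{t:F}. Let $I\subset P\oplus U$ be the sum of the isotropic lines $g_i\subset H(g_i)$. Let $T\subseteq\bG_{[2]}$ be generated by the degrees occurring in $P_\an$ and $U_\an$. For an odd datum $M$, put $M^I=\{x\in M\mid Ix=0\}$.

\begin{definition}
For $s\in\bG$ with $s^2=g_1\cdots g_r$, we write $\Gamma_{F(4)}(P_\an,U_\an;g_1,\dots,g_r;s)$ for a graded form with even datum $(P,U)$ such that all degrees of $M^I$ lie in $sT$.
\end{definition}

\begin{theorem}\label{th:F}
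Every graded form of $F(4)$ over $\KK$ belongs to exactly one family of Table \ref{t:F}.
\begin{enumerate}
\item In families 1--4, $\Gamma_{F(4)}(P_\an,U_\an;g_1,\dots,g_r;s)$ exists and is unique up to isomorphism for every $s$, and every graded form arises in this way. Two are isomorphic if and only if their modules $P_\an$ are isometric, their modules $U_\an$ are isometric, and their tuples are related by a sequence of the following moves:
\begin{itemize}
\item permuting the $g_i$ that belong to $U$;
\item replacing $(g_i,s)$ by $(g_i^{-1},sg_i^{-1})$ for one $i$;
\item replacing $s$ by $st$ with $t\in T$.
\end{itemize}
\item In family 5, the isomorphism classes with given $(P,U)$ are permuted simply transitively by the quotient of $\Delta$ by the subgroup generated by all $\lambda$ with $\qf\lambda\subseteq P$ or $\qf\lambda\subseteq U$.
\end{enumerate}
\end{theorem}
\begin{proof}
The first statement is Proposition \ref{p:F}, and (2) follows from Theorem \ref{th:ring} and Lemma \ref{l:sn}.

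In families 1--4, the module $U_\an\perp(-P_\an)$ is $H(e)$, $\pi$, $H(\rho')$ or $-(\rho\perp c\rho)$. It has a spinor module $S_0$ with degrees in $T$ and a $\KK$-valued form, namely $\Lambda\KK$, $\cC\oplus\cC$, $\Lambda\rho'$ or $\cC\oplus\cC$. Then $S=s\otimes S_0\otimes\Lambda I^*$ is a spinor module for $W$, on which $I$ acts by contraction. Its form takes values in $s^2(g_1\cdots g_r)^{-1}\cong\KK$. By the proof of Theorem \ref{th:ring}, $S=M\otimes\Lambda\KK$ for an odd datum $M$, and
\[
M^I\otimes\Lambda\KK=S^I=s\otimes S_0 .
\]
This proves existence. It also shows that exchanging the two isotropic lines of $H(g_i)$ replaces $s$ by $sg_i^{-1}$.

Every odd datum is a twist $a\otimes M$, and twisting multiplies $sT$ by $\partial a$. Let $T'$ be generated by $T$ and the $g_i$ with $g_i^2=e$. One of $P,U$ is isotropic, so Lemma \ref{l:sn} gives $\Sn(X)=\partial^{-1}(T')$. Hence, for fixed $P$, $U$ and $I$, the coset $sT'$ is a complete invariant. The moves realize all translations of $s$ by $T'$. They also realize all changes of the $g_i$ that preserve the isometry classes of $P$ and $U$. The result follows.
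\end{proof}

\begin{remark}\label{rm:F}
Over an algebraically closed field, $\Delta=G_{[2]}$, and anisotropic Pfister forms are the same as finite subgroups of $G_{[2]}$. The five families become those of \cite[\S4]{AKY}, except that our first family is larger. In \cite{AKY}, the degree $g_1$ of the root of $\mathfrak{sl}_2$ is always a square. This omits, for example, the $\ZZ$-grading with $(g_1,\dots,g_4;s)=(1,1,0,0;1)$ in additive notation.
\end{remark}

\section{Gradings on $D(\alpha)$}

Let $X=(E,\Sigma,Q)$ be a graded even datum, and let $\sigma$ be a homogeneous generator of $\Sigma$. The parameter $\alpha$ is read off from $\bar\sigma\in\Omega^3$. We allow $\alpha=-1$. By specialization, $E$ has no nonzero homogeneous nilpotent elements. So it is a product of graded-fields $E_i$, and accordingly $Q=\prod Q_i$ and $P=\prod P_i$. Each $Q_i$ is either split or anisotropic. In the latter case, it is a graded-division algebra.

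\subsection{Data with a split factor}

\begin{definition}[Type C]
Let $\ell=(\ell_i)$ be a line over $E$, and let $s\in\bG$ satisfy $s^2=N(\ell)\,\partial\Sigma$. Here $N(\ell)=\prod N(\ell_i)$, and $N(\ell_i)=g^{\rk E_i}$ if $\ell_i$ is generated in degree $g$. Put
\[
V=E\oplus\ell^{-1},\qquad Q=\End_E(V),\qquad M=s\otimes N(V).
\]
The norm of the determinant form of $V$ gives a form on $M$ with values in $s^2N(\ell)^{-1}\cong\Sigma$. We denote the resulting graded superalgebra by $\Gamma^{(\mathrm C)}_D(E,\Sigma,\ell,s)$.
\end{definition}

For a quadratic module $q$ of rank $4$, the algebra $\Cl_0(q)$ is a quaternion algebra over its center $Z(q)$. Its pure quaternions form $\mathfrak{so}(q)$, and $N_{Z(q)/\KK}(\Cl_0(q))\cong\End(q)$ canonically (see \cite[\S15]{KMRT} and Lemma \ref{l:descent}). Similitudes induce isomorphisms of all these objects.

\begin{definition}[Type M]
Let $q$ be anisotropic of rank $4$, let $\Sigma$ be a line of trace zero in $E=Z(q)\times\KK$, and let $s\in\bG$. Put $g=s^2(\partial\Sigma)^{-1}$ and
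\[
V=\KK\oplus g^{-1},\qquad Q=\Cl_0(q)\times\End(V),\qquad M=s\otimes q\otimes V .
\]
The form of $q$ and the determinant form of $V$ give a form on $M$ with values in $s^2g^{-1}\cong\Sigma$. We denote the resulting graded superalgebra by $\Gamma^{(\mathrm M)}_D(q,\Sigma,s)$.
\end{definition}

In both definitions, the identification with $\Sigma$ is unique up to $c\in k^\times$. The choice does not matter, because $\mathrm{diag}(1,c)\in\End(V)$ multiplies $\omega$ by $c^3$ or $c$.

\begin{proposition}\label{p:split}
A graded form for which some $Q_i$ is split is of exactly one of the types C and M. The isomorphism conditions are those in Table \ref{t:D}.
\end{proposition}
\begin{proof}
If all $Q_i$ are split, then $Q=\End_E(V)$ with $V$ as in type C, by Lemma \ref{l:comp}. Hence $M=s\otimes N(V)$ for a line $s$, and we have type C.

Otherwise $E=E'\times\KK$ and $Q=Q'\times Q''$, where $Q'$ or $Q''$ is split. If $Q'=\End_{E'}(V')$, then $Q''$ acts on $\Hom_{N(Q')}(N(V'),M)$, which has rank $2$. So $Q''$ is split in any case. Write $Q''=\End(V)$ with $V=\KK\oplus g^{-1}$. Then $M=A\otimes V$, where $A$ has rank $4$ and carries a symmetric form with values in a line. The pure part $P'$ of $Q'$ acts as $\mathfrak{so}(A)$.

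Suppose $A$ has a nonzero homogeneous isotropic vector $x$. The operators $x\wedge y$ with $y\perp x$ form a totally isotropic $E'$-line in $P'$, as one checks over $\Omega$. Then $Q'$ is split, contrary to our assumption. So $A$ is anisotropic, and $A=s\otimes q$, where $s$ is the degree of any nonzero homogeneous vector. The Lie algebra $P'$ determines $(E',Q')$, as in the proof of Theorem \ref{th:equiv}. Thus $Q'\cong\Cl_0(q)$, and we have type M.

In type M, no factor of $\Cl_0(q)$ is split. Otherwise $\mathfrak{so}(q)$ would contain a nonzero homogeneous nilpotent operator, and the image of its last nonzero power would be totally isotropic. So the two types are disjoint, and isomorphisms in type M respect the factor $\End(V)$.

In either type, an isomorphism identifies the module $V$ of the second algebra with $V\otimes j$ for a line $j$. In type C, comparing degrees shows that, for each $i$, either $j_i$ is trivial and $\ell_i$ is unchanged, or $j_i=\ell_i$ and $\ell_i$ is inverted. Comparing the odd parts then replaces $s$ by $sN(j)^{-1}$. In type M, we have $j=e$ or $j=g$ in the same way, and the latter replaces $s$ by $sg^{-1}=s^{-1}\partial\Sigma$. Once $V$ is fixed, what remains is an isomorphism of the modules $s\otimes q$ that preserves the forms up to $k^\times$. This is the first move in the table. Conversely, each move preserves $X$ and $M$, and it preserves $\omega$ up to $k^\times$.
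\end{proof}

\subsection{Anisotropic data}
A graded form is of \emph{type P} if all $Q_i$ are anisotropic.

\begin{proposition}\label{p:aniso}
A datum $X$ with all $Q_i$ anisotropic comes from a graded form if and only if $P\cong\qf{-a,-b,ab}$ over $E$, where
\[
a\in\Delta(\KK),\qquad b\in\Delta(E),\qquad N(b)=1,\qquad \partial a\,\partial\Sigma\in\bG^{[2]} .
\]
\end{proposition}
\begin{proof}
Suppose $M$ exists. Take a homogeneous $0\ne x\in M$ and write $\mu(x,x)=\sigma\otimes i$ with $i\in P$. View $\bar x\in V_1\otimes V_2\otimes V_3$ as a pencil of $2\times2$ matrices. In suitable bases $u_m,v_m$, and up to the order of the factors, it is one of
\[
u_1u_2u_3,\quad u_1(u_2v_3+v_2u_3),\quad v_1u_2u_3+u_1v_2u_3+u_1u_2v_3,\quad u_1u_2u_3+v_1v_2v_3 .
\]
In the first case, the derived algebra of the stabilizer of $\KK x$ in $P$ is nonzero, graded and totally isotropic. In the second and third, $i\ne0$ and $n(i)=0$. So only the fourth case occurs. There, all three components of $\bar\imath$ equal $\mathrm{diag}(c,-c)$ with the same $c\ne0$. Hence the square $i^2$, computed in $Q$, is a unit of $\KK$. Let $a$ be the line $\KK i$ with the squaring form. Then $\partial a\,\partial\Sigma=\deg(x)^2$.

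Choose an $E$-line $J\subset P$ orthogonal to $i$, and let $b$ be its class for the squaring form. Then $P=Ei\perp J\perp iJ=\qf{-a,-b,ab}$. The line $N(J)\subset B$, with the squaring form, has class $N(b)$. Let $y$ be a homogeneous generator of it. Put $z=N(i)/i^2\in B$, so that $z^2=i^2$.

Over $\Omega$, the operator $y$ is a tensor product of three antidiagonal matrices. It anticommutes with $z$ and preserves the plane with basis $x,zx$. Hence $yx=\kappa x$ for a homogeneous $\kappa=\kappa_0+\kappa_1z$, and $y^2=\kappa_0^2-\kappa_1^2i^2$. Replacing $J$ by $(\kappa_0+\kappa_1i)J$ therefore replaces $b$ by $bN(b)$, whose norm is $N(b)^4=1$.

Conversely, given $a$ and $b$, take $i$, $J$ and $z$ as above. Since $N(b)=1$, we can choose $y\in N(J)$ of degree $e$ with $y^2=1$. Let $\iota$ be the image of $i$ in $\fs\subset B$, and put
\[
\epsilon=\frac{\iota^2-i^2}{8i^2}\cdot\frac{1+y}2\in B_e .
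\]
Use eigenbases $u_m,v_m$ of $\bar\imath$ for the eigenvalues $c,-c$. The first factor specializes to the projection onto the span of $u_1u_2u_3$ and $v_1v_2v_3$. The operator $y$ commutes with it and interchanges these two lines. So $\epsilon$ is an idempotent of rank $1$, and $B=\End(B\epsilon)$. The invariant form on $B\epsilon$ is nonzero on the pair $(\epsilon,z\epsilon)$, so it takes values in a line of degree $\partial a$. Tensoring $B\epsilon$ with a line $s$ such that $s^2\partial a=\partial\Sigma$ gives an odd datum.
\end{proof}

Call $X$ \emph{symmetric} if it has an automorphism that fixes $\sigma$ and acts on $E$ with order $2$. This can only happen for forms of $D(1)=\mathfrak{osp}(4|2)$. Put $\Sn(P)=\prod\Sn(P_i)\subseteq\Delta(E)$; this group is given by Lemma \ref{l:sn}.

\begin{proposition}\label{p:snD}
In type P, the group $\Sn(X)$ is generated by $N(\Sn(P))$, together with $-1$ if $X$ is symmetric.
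\end{proposition}
\begin{proof}
The automorphisms of $X$ that are trivial on $E$ are conjugations by units $u\in Q$ with homogeneous components. They are induced by $N(u)$ on $M$, so they contribute $N(\Sn(P))$. The quotient of the automorphism group by these embeds in $S_3$. As $\Delta$ has exponent $2$, we only need to consider an automorphism $\varphi$ that acts on $\bar E$ as a transposition.

Then $E=E'\times\KK$, $Q=Q'\times Q''$ and $\varphi(\sigma)=\varepsilon\sigma$ with $\varepsilon=\pm1$. After composing with an automorphism trivial on $E$, we may assume that $\varphi$ is trivial on $Q''$. Let $T$ be a homogeneous operator inducing $\varphi$, and write $\omega(Tx,Ty)=\lambda\omega(x,y)$. Let $\qf\lambda$ be the line $\KK T$ with the form $T\mapsto\lambda$. By \eqref{eq:sn}, $\sn(\varphi)=\varepsilon\qf\lambda$.

Over $\Omega$, after identifying $V_1$ with $V_2$ suitably, $T$ has the form $x_1\otimes x_2\otimes x_3\mapsto fx_2\otimes x_1\otimes x_3$ with $\det f=\bar\lambda$. Put $t=\frac12\tr_M(T)$, so that $\bar t=\tr f$. The characteristic polynomial on $V_1\otimes V_2$ is
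\[
(\xi^2-\bar\lambda)(\xi^2-\bar t\xi+\bar\lambda).
\]
If $t^2=4\lambda$, then $\ker(T+t/2)$ is a graded $Q''$-module of rank $2$ over $\KK$. This is impossible, since $Q''$ is a graded-division algebra. So the two factors are coprime, and $\ker(T^2-\lambda)$ is a free graded $Q''$-module of rank $1$ on which $T$ has trace zero. On it, $T$ is right multiplication by a pure quaternion of degree $\deg T$ and square $\lambda$. Thus $-\qf\lambda$ is contained in the pure part of $Q''$, and it lies in $N(\Sn(P))$. We conclude that $\sn(\varphi)\equiv-\varepsilon$ modulo $N(\Sn(P))$.
\end{proof}

Theorem \ref{th:ring} and Propositions \ref{p:split}, \ref{p:aniso} and \ref{p:snD} now give the classification.

\begin{theorem}\label{th:D}
Every graded form of a superalgebra $D(\sigma)$ over $\KK$ is of exactly one of the types C, M and P. The isomorphism classes are given by Table \ref{t:D}, in which the data are taken up to isomorphism and then modulo the indicated equivalence.\qed
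\end{theorem}

\begin{table}[ht]
\small
\begin{tabular}{|c|p{5.7cm}|p{4.6cm}|}
\hline
Family & Data & Equivalence\\ \hline
C & $(E,\Sigma,\ell,s)$ with $s^2=N(\ell)\,\partial\Sigma$ & $(\ell_i,s)\mapsto(\ell_i^{-1},sN(\ell_i)^{-1})$\\ \hline
M & $(q,\Sigma,s)$ with $q$ anisotropic of rank $4$ & $(q,s)\mapsto(aq,s\,\partial a)$ for $a\in\Delta$;\newline $s\mapsto s^{-1}\partial\Sigma$\\ \hline
P & $(E,\Sigma,P)$ as in Proposition \ref{p:aniso}, and a twist in $\Delta$ of a fixed odd datum & multiplication of the twist by $N(\Sn(P))$, and by $-1$ if $X$ is symmetric\\ \hline
\end{tabular}
\vspace{5pt}
\caption{Classification of graded forms of $D(\alpha)$}\label{t:D}
\end{table}

\begin{remark}\label{rm:D}
Over an algebraically closed field of characteristic $0$, type C comprises the types $\mathrm{I_C}$, $\mathrm{II_C}$, $\mathrm{III}$ of \cite{AKY}. Type M comprises $\mathrm{I_M}$ and $\mathrm{II_M}$, and type P comprises $\mathrm{I_P}$ and $\mathrm{II_P}$. For type $\mathrm{II_M}$ with parameters $g$, $h$ and $T=\{e,a,b,c\}$, Table \ref{t:D} shows that the complete invariant is the set $g\{h,a,b,c\}$ up to inversion. This differs from the condition stated in \cite{AKY}, which allows replacing $g$ by $ga$ with $T$ fixed. That replacement changes the support of $\cL_1$ if $h\ne e$ and $g$ has infinite order.
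\end{remark}

\section{Gradings on $A(1,1)$}

As in \cite{AKY}, we regard $A(1,1)$ as the derived superalgebra of $D(1,-1,0)$. Its even part consists of the first two copies of $\mathfrak{sl}_2$, and its odd part is all of $V_1\otimes V_2\otimes V_3$.

\begin{proposition}\label{p:A}
Over any graded ring $R$ containing $\frac12$, passing to the derived superalgebra is an equivalence from graded forms of $D(1,-1,0)$ to graded forms of $A(1,1)$.
\end{proposition}
\begin{proof}
An automorphism of the split $A(1,1)$ over a ring normalizes the centralizer of the even part in $\End(V_1\otimes V_2\otimes V_3)$. This centralizer is $\End(V_3)$. So the automorphism acts by conjugation on the third copy of $\mathfrak{sl}_2$, and this is its unique extension to $D(1,-1,0)$. Apply Lemma \ref{l:descent}.
\end{proof}

The corresponding even data have $E=Z\times R$, where $Z$ is quadratic \'etale, and $\Sigma$ is the line of elements of trace zero in $Z$. Thus Theorems \ref{th:ring} and \ref{th:connected} apply to $A(1,1)$. Over a graded-field, put $h=\partial\Sigma\in\bG_{[2]}$.

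\begin{theorem}\label{th:A}
The graded forms of $A(1,1)$ over $\KK$ fall into four disjoint families. Their isomorphism classes are given by Table \ref{t:A}, read in the same way as Table \ref{t:D}.
\end{theorem}

\begin{table}[ht]
\small
\begin{tabular}{|c|p{5.7cm}|p{4.6cm}|}
\hline
Family & Data & Equivalence\\ \hline
C & $Z$, $\ell\in\Pic_G(Z)$, $s\in\bG$ & $(\ell_i,s)\mapsto(\ell_i^{-1},sN(\ell_i)^{-1})$;\newline $s\mapsto hN(\ell)s^{-1}$\\ \hline
$\mathrm M^1$ & an anisotropic Pfister form $\rho$ of rank $4$, $s\in\bG$ & translation of $s$ by degrees of $\rho$;\newline $s\mapsto s^{-1}$\\ \hline
$\mathrm M^3$ & an anisotropic $q$ of rank $4$, $s\in\bG$; here $Z=Z(q)$ & $(q,s)\mapsto(aq,s\,\partial a)$ for $a\in\Delta$;\newline $s\mapsto hs^{-1}$\\ \hline
P & $Z$; anisotropic $P'=\qf{-a,-b,ab}$ over $Z$ and $P''=\qf{-a,-N(b),aN(b)}$ over $\KK$, with $a\in\Delta$, $b\in\Delta(Z)$, $h\,\partial a\in\bG^{[2]}$; a twist in $\Delta$ & multiplication of the twist by $N(\Sn(P'))\Sn(P'')$\\ \hline
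\end{tabular}
\vspace{5pt}
\caption{Classification of graded forms of $A(1,1)$. Here $N=N_{Z/\KK}$.}\label{t:A}
\end{table}

\begin{proof}
We specialize Theorem \ref{th:D}, using Proposition \ref{p:A}. In type C, the line over the last factor of $Z\times\KK$ is determined by the other parameters: it is $s^2h^{-1}N(\ell)^{-1}$. Inverting it gives the second move.

In type M, the split factor of $Q$ may be the last one, which gives family $\mathrm M^3$. Otherwise it lies over a factor of $Z$. Then $E=\KK^3$, $h=e$, and $Z(q)=\KK^2$. So $\det q=1$, and $q$ is similar to a unique Pfister form $\rho$. The two possible lines $\Sigma$ are interchanged by a reflection of $\rho$. By Lemma \ref{l:comp}, $a\rho\cong\rho$ if and only if $\qf a\subseteq\rho$. This gives family $\mathrm M^1$.

In type P, the elements of norm $1$ in $\Delta(Z\times\KK)$ are the pairs $(b,N(b))$. The datum is never symmetric, since conjugation of $Z$ sends $\sigma$ to $-\sigma$.
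\end{proof}

We finish with an example in which the twist is detected neither by the graded even part nor by any completion of the ground field. The arithmetic in it is that of \cite[Exercise~5]{CF}.

\begin{corollary}\label{c:Hasse}
Let $\cL$ be $\mathfrak{psl}(2|2)$ or the split $D(\alpha)$ over $\QQ$, where $\alpha\in\QQ$. There are two nonisomorphic $\ZZ_4$-gradings on $\cL$ that are isomorphic on $\cL_0$ and become isomorphic on $\cL$ over $\mathbb R$ and over every $\QQ_p$.
\end{corollary}
\begin{proof}
By Proposition \ref{p:A}, it suffices to treat $D(\sigma)$ with $\sigma\in\QQ^3$. In Proposition \ref{p:aniso}, take $E=\QQ^3$ and $b=(13,17,221)$. Let $a$ be $\qf1$ placed in the degree of order $2$. The homogeneous components of $P_i$ are $\qf{-b_i}$ and $\qf{-1,b_i}$. So the $P_i$ are anisotropic and pairwise nonisometric. Choose an odd datum and its twist by $5$. If we forget the grading, $Q$ is split, so both superalgebras are isomorphic to $D(\sigma)$ by Theorem \ref{th:D} for the trivial group.

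At every place $v$, one of the $b_i$ is a square. Then $P_i$ is isotropic over $\QQ_v$, and the twist by $5$ is trivial by Lemma \ref{l:sn}. Over $\QQ$, Proposition \ref{p:snD} shows that the scalars in $\Sn(X)$ form the group $N_1N_2N_3$, where $N_i$ is the group of norms from $\QQ(\sqrt{b_i})$. It remains to show that $5\notin N_1N_2N_3$.

Let $S$ be the set of places where $13$ is a square. Define $\chi(x)=\prod_{v\in S}(x,17)_v$, a product of Hilbert symbols. Then $\chi$ is trivial on $N_2$. It is trivial on $N_3$ because $(x,17)_v=(x,221)_v$ for $v\in S$. For $v\notin S$, one of $17$ and $221$ is a square, so $(x,17)_v=1$ whenever $x\in N_1$. By the product formula, $\chi$ is trivial on $N_1$ too. Finally, $(5,17)_v=-1$ exactly for $v=5$ and $v=17$. Since $17\in S$ and $5\notin S$, we get $\chi(5)=-1$.
\end{proof}

\end{document}
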